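\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hypertexnames=false,colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm{d}\mu}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\title[Matrix entropy decay from scalar LSI]{Entropy decay for matrix-valued functions from scalar logarithmic Sobolev inequalities}
\author{Claude}
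\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a scalar logarithmic Sobolev inequality with constant $\alpha$ makes the entropy of matrix-valued functions decay at almost the scalar rate, uniformly in the matrix size:
\[
 D(P_tg\|\E g)\le (m/\eps)^{C/\eps}\,e^{-2(1-\eps)\alpha t}\,D(g\|\E g),\qquad 0<\eps<1.
\]
Here $C$ is universal and $m$ is the iterated logarithm of the heat kernel bound at time $1/\alpha$. Matrix entropy is thus halved in time $O(\alpha^{-1}\log m)$, where the mixing time method gives $O(\alpha^{-1}m)$. On every closed $d$-dimensional manifold with nonnegative Ricci curvature, it follows that the complete modified logarithmic Sobolev constant is within a factor $O(\log\log d)$ of the scalar one. The proof applies scalar hypercontractivity to measurements of tensor powers.
\end{abstract}

\maketitle

\section{Introduction and main results}
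In~\cite{Gross75}, Gross identified hypercontractivity of a symmetric Markov semigroup $P_t=e^{-tL}$ on a probability space $(\Omega,\mu)$ with the logarithmic Sobolev inequality
\begin{equation}\label{eq:lsi}
 \int v^2\log v^2\dd-\Bigl(\int v^2\dd\Bigr)\log\Bigl(\int v^2\dd\Bigr)
 \le\frac2\alpha\int vLv\dd.
\end{equation}
Under~\eqref{eq:lsi}, the entropy of every scalar density decays like $e^{-2\alpha t}$. Gao and Zhao~\cite{GZ26} showed that on the sphere $S^d$, where $\alpha=d$, the same holds for matrix-valued densities of any size. Their proof rests on the curvature of the sphere. The general question behind it is whether the scalar inequality~\eqref{eq:lsi} alone controls matrix entropy, uniformly in the matrix size. We show that it does, up to a very slowly growing prefactor.

Let $M_n^+$ and $M_n^{++}$ be the positive semidefinite and positive definite complex $n\times n$ matrices. For $g:\Omega\to M_n^+$, put
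\[
 \E g=\int g\dd,\qquad
 D(g)=D(g\|\E g)=\int\tr\bigl(g(\log g-\log\E g)\bigr)\dd.
\]
The prefactor is expressed through the scalar quantities
\begin{equation}\label{eq:m}
 h=\log\|P_{1/\alpha}\|_{L_1\to L_\infty},\qquad m=\log(16+h).
\end{equation}
Throughout, $C$ denotes a universal constant that may change from line to line.

\begin{theorem}\label{thm:main}
Let $P_t$ be a symmetric Markov semigroup satisfying~\eqref{eq:lsi}, with $h<\infty$. For every $n\ge1$, bounded measurable $g:\Omega\to M_n^+$, $t\ge0$ and $0<\eps<1$,
\begin{equation}\label{eq:main}
 D(P_tg)\le(m/\eps)^{C/\eps}\,e^{-2(1-\eps)\alpha t}\,D(g).
\end{equation}
In particular,
\begin{equation}\label{eq:half}
 D(P_Tg)\le\frac12D(g)\qquad\text{for}\quad T=\frac{C\log m}{\alpha}.
\end{equation}
\end{theorem}

Here $P_t$ is applied to each matrix entry. No curvature or product structure is assumed, and the sphere shows that the exponent $2\alpha$ cannot be increased. For a chain on a finite set we have $h\le\log(1/\mu_{\min})$, so $\alpha T$ is at most of order $\log\log\log(1/\mu_{\min})$.

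The dissipation of matrix entropy is the Fisher information
\[
 \I(g)=\int\tr\bigl((Lg)\log g\bigr)\dd=-\frac{\mathrm d}{\mathrm dt}D(P_tg)\Big|_{t=0}.
\]
The complete modified logarithmic Sobolev constant $\alpha_c$ is the largest number with $2\alpha_cD(g)\le\I(g)$ for all matrix sizes. When $\I$ decreases along the flow, \eqref{eq:half} bounds $\alpha_c$ from below.

\begin{theorem}\label{thm:ricci}
Consider a closed connected Riemannian manifold of dimension $d$ with $\Ric\ge0$, with its normalized volume and positive Laplacian. If $\alpha$ is the best constant in~\eqref{eq:lsi}, then
\begin{equation}\label{eq:ricci}
 \frac{\alpha}{C\log\log(d+16)}\le\alpha_c\le\alpha.
\end{equation}
\end{theorem}

The scalar Poincar\'e inequality passes to matrices with the same constant~\cite{GKS21}. For entropy the classical route is closed, since the $L_2$ form of~\eqref{eq:lsi}, hypercontractivity and the Rothaus lemma all fail for matrix-valued functions~\cite{BR22,GJLL25}. The complete Bakry--\'Emery criterion~\cite{LJL25,BGJ22} needs positive curvature. Hypercontractivity of a single channel implies entropy contraction, by Salez~\cite{Salez26} in the classical case and by Gao and Wang~\cite{GW26a} in the quantum case. Gao and Wang~\cite{GW26b} also obtain complete contraction from conditional hyperboundedness. Our hypotheses involve scalar norms only.

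The closest earlier result is that of Gao, Junge, LaRacuente and Li~\cite{GJLL25}, who bound $\alpha_c$ from below by the inverse of the $L_\infty$ mixing time. Under~\eqref{eq:lsi} that time is at most $Cm/\alpha$. This gives~\eqref{eq:half} with $T=Cm/\alpha$, a loss of $\log\log(1/\mu_{\min})$ for finite chains, and a loss of $\log d$ in~\eqref{eq:ricci}. The mixing time of $S^d$ is itself of order $\alpha^{-1}\log d$, so a bound by the mixing time cannot do better. We replace each of these losses by its logarithm.

We do not reach a comparison with a universal constant, and we do not know whether the dependence on $m$ in~\eqref{eq:main} can be removed. Also, without monotonicity of $\I$ we obtain entropy decay and concentration, but not a better bound on $\alpha_c$ than that of~\cite{GJLL25}.

The main step of the proof is the doubling inequality~\eqref{eq:doubling}. For a density $g$ bounded by $M$ times a fixed state, it reads
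\[
 2D(P_tg)-D\Bigl(P_t\frac{g\otimes g}{\tr g}\Bigr)\le2e^{-2\alpha t}\log M.
\]
Lieb's triple matrix inequality bounds the left side by $L_2$ norms of scalar functions, to which Gross's theorem applies. Entropy after time $1/\alpha$ is at most $h$, however many tensor factors there are. Hence about $m$ doublings suffice, and all of them use the same time $t$.

Section~\ref{sec:copies} proves the doubling inequality and treats bounded densities. In Section~\ref{sec:decay}, we remove the boundedness assumption and prove Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains the proof of Theorem~\ref{thm:ricci} and applications to matrix concentration and quantum Markov semigroups.

\section{Entropy formulas and tensor copies}\label{sec:copies}
We begin with the properties of the semigroup that will be used. Fix $\tau\ge1/\alpha$ and put
\[
 P=P_\tau,\qquad \eta=e^{-2\alpha\tau},\qquad \ell=\log(e/\eta).
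\]
Gross's theorem (see also \cite[Section~6.1]{DS89}), the spectral gap implied by~\eqref{eq:lsi}, and~\eqref{eq:m} give, for scalar functions,
\begin{align}
 \|Pv\|_2&\le\|v\|_{1+\eta},\label{eq:hc}\\
 \|Pv-\E v\|_2^2&\le\eta\|v-\E v\|_2^2,\label{eq:gap}\\
 Pv&\le e^h\,\E v\qquad(v\ge0).\label{eq:ultra}
\end{align}
Matrix-valued functions are bounded and measurable, and pointwise inequalities are meant almost everywhere. The operator $P$ preserves the mean and the matrix order $\preceq$, and it satisfies Jensen's inequality for convex functions of a matrix. In particular $D(Pg)\le D(g)$. Testing~\eqref{eq:ultra} on vectors gives $Pg\preceq e^h\E g$ for $g\succeq0$. Since the logarithm is operator monotone,
\begin{equation}\label{eq:cap}
 D(Pg)\le h\tr\E g.
\end{equation}

Two trace formulas are needed. The first is Lieb's triple matrix inequality~\cite{Lieb73}, in the form given by Sutter, Berta and Tomamichel~\cite{SBT17}. The second is Frenkel's formula~\cite[Theorem~6]{Frenkel23}, after a change of variables. We write $X_+$ for the positive part of a Hermitian matrix, and recall that $X\mapsto\tr X_+$ is increasing, convex and subadditive.

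\begin{proposition}\label{prop:known}
\textup{(i)} Let $\beta(s)=\frac\pi2(1+\cosh\pi s)^{-1}$, a probability density on $\mathbb R$. For $A_1,A_2,B\in M_n^{++}$,
\begin{equation}\label{eq:lieb}
 \tr e^{\log A_1-\log B+\log A_2}
 \le\int_{\mathbb R}\tr\bigl(A_1B^{-\frac{1+is}2}A_2B^{-\frac{1-is}2}\bigr)\beta(s)\di s.
\end{equation}
\textup{(ii)} For $A\in M_n^+$ and $B\in M_n^{++}$,
\begin{equation}\label{eq:frenkel}
 \tr(A\log A-A\log B-A+B)
 =\int_1^\infty\Bigl(\frac{\tr(A-rB)_+}{r}+\frac{\tr(B-rA)_+}{r^2}\Bigr)\di r.
\end{equation}
\end{proposition}

With $A=g(x)$ and $B=\E g$, the mean of the left side of~\eqref{eq:frenkel} is $D(g)$.

The next lemma compares the entropy of a function with that of two copies of it. Combining the Gibbs variational principle with~\eqref{eq:lieb} goes back to the proof of strong subadditivity~\cite{LR73}. Ercan~\cite{Ercan26} uses the same two steps to turn a Lorentzian signature condition into complete entropy contraction. Here the resulting quadratic expression factors through a rotated pretty good measurement~\cite{HW94}, and this makes~\eqref{eq:hc} applicable.

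\begin{lemma}\label{lem:doubling}
Let $a:\Omega\to M_n^{++}$ have bounded inverse and satisfy $\tr\E a=1$. Suppose that $a\preceq M\omega$ for a constant matrix $\omega\succeq0$ of trace one. Put $b=(a\otimes a)/\tr a$. Then
\begin{equation}\label{eq:doubling}
 2D(Pa)-D(Pb)\le2\eta\log M.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=\tr a$, $\rho=a/f$, $\sigma=\E a$ and
\[
 K=\log(Pa\otimes Pa)-\log(\sigma\otimes\sigma)+\log\E b.
\]
Both partial traces of $b$ equal $a$, so both partial traces of $Pb$ equal $Pa$. Also $\E\tr Pb=1$. The Gibbs variational principle therefore gives
\begin{equation}\label{eq:gibbs}
 2D(Pa)-D(Pb)=\E\tr\bigl((Pb)(K-\log Pb)\bigr)\le\log\E\tr e^K.
\end{equation}

Let $\nu$ be the probability measure $f\mu$, so that $\E b=\int\rho(u)\otimes\rho(u)\di\nu(u)$. For $u\in\Omega$ and $s\in\mathbb R$, define a positive matrix and a nonnegative scalar function by
\[
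 W_{u,s}=\sigma^{-\frac{1+is}2}\rho(u)\sigma^{-\frac{1-is}2},\qquad
 v_{u,s}(x)=\tr\bigl(a(x)W_{u,s}\bigr).
\]
They satisfy
\begin{equation}\label{eq:povm}
 \int W_{u,s}\di\nu(u)=I,\qquad \E v_{u,s}=\tr\rho(u)=1.
\end{equation}
Apply~\eqref{eq:lieb} with $A_1=Pa\otimes Pa$, $B=\sigma\otimes\sigma$ and $A_2=\E b$. Powers of $B$ factor over the tensor product, and $\tr((Pa)W_{u,s})=Pv_{u,s}$. Hence
\[
 \E\tr e^K\le\iint\|Pv_{u,s}\|_2^2\di\nu(u)\,\beta(s)\di s.
\]
Set $\theta=2\eta/(1+\eta)\le1$. By~\eqref{eq:hc} and $\E v_{u,s}=1$,
\[
 \|Pv_{u,s}\|_2^2\le\|v_{u,s}\|_{1+\eta}^2\le\|v_{u,s}\|_\infty^\theta
 \le\bigl(M\tr(\omega W_{u,s})\bigr)^\theta.
\]
Concavity of $r\mapsto r^\theta$ and the first identity in~\eqref{eq:povm} yield $\E\tr e^K\le M^\theta$. Since $M\ge1$ and $\theta\le2\eta$, \eqref{eq:gibbs} proves~\eqref{eq:doubling}.
\end{proof}

We now iterate the lemma until the bound~\eqref{eq:cap} takes over.

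\begin{proposition}\label{prop:bounded}
Let $g:\Omega\to M_n^+$ satisfy $\frac12\E g\preceq g\preceq M\E g$ with $M\ge1$. For every integer $J\ge0$,
\begin{equation}\label{eq:J}
 D(Pg)\le\bigl(\eta J\log(2M)+2^{-J}h\bigr)\tr\E g.
\end{equation}
Consequently,
\begin{equation}\label{eq:bounded}
 D(Pg)\le Cm\ell\eta\,\log(2M)\,\tr\E g.
\end{equation}
\end{proposition}

\begin{proof}
Restricting to the range of $\sigma=\E g$ and rescaling, we may assume that $\sigma$ is invertible with trace one. Then $f=\tr g\ge1/2$. The functions $g_k=f^{1-k}g^{\otimes k}$ satisfy
\[
 \tr g_k=f,\qquad g_{2k}=\frac{g_k\otimes g_k}{\tr g_k},\qquad g_k\preceq(2M)^k\sigma^{\otimes k}.
\]
Lemma~\ref{lem:doubling} with $a=g_k$ gives
\[
 \frac{D(Pg_k)}{k}-\frac{D(Pg_{2k})}{2k}\le\eta\log(2M).
\]
Sum over $k=1,2,4,\ldots,2^{J-1}$ and use $D(Pg_{2^J})\le h$, from~\eqref{eq:cap}. This proves~\eqref{eq:J}. For~\eqref{eq:bounded}, take $J=\lceil\log_2((1+h)/\eta)\rceil$, so that $2^{-J}h\le\eta$ and $J\le Cm\ell$.
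\end{proof}

\section{Tail estimates and entropy decay}\label{sec:decay}
The bound~\eqref{eq:bounded} is proportional to the mass of $g$, which can be much larger than $D(g)$. For scalars one would now use the Rothaus lemma. Instead we split the entropy, by means of~\eqref{eq:frenkel}, into a tail and a remainder. Proposition~\ref{prop:bounded} controls the tail, and the spectral gap controls the remainder.

\subsection{The tail of a matrix-valued function}
For $b:\Omega\to M_n^+$, a constant $\sigma\in M_n^{++}$ and $\gamma\ge1$, define
\[
 \Lambda_\gamma(b\|\sigma)=\int_\gamma^\infty\E\tr(b-r\sigma)_+\frac{\mathrm dr}{r}.
\]
Note that $\Lambda_\gamma(b\|A\sigma)=\Lambda_{A\gamma}(b\|\sigma)$ for a scalar $A\ge1$. Fix the integer
\[
 N=2+\lceil\log_2(16+h)\rceil,\qquad\text{so that}\quad 2^{N-2}\ge16+h,\quad N\le Cm.
\]
We will twice cut a function into $N$ pieces, using the operator Cauchy--Schwarz inequality $(\sum_jV_j)^*(\sum_jV_j)\preceq N\sum_jV_j^*V_j$ for $N$ matrices. Monotonicity and subadditivity of $\tr X_+$ show that
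\begin{equation}\label{eq:subadd}
 b\preceq N\sum_{j=0}^{N-1}b_j\quad\Longrightarrow\quad
 \Lambda_{N^2\gamma}(Pb\|\sigma)\le N\sum_{j=0}^{N-1}\Lambda_\gamma(Pb_j\|\sigma).
\end{equation}

The first lemma replaces the mean in Proposition~\ref{prop:bounded} by a reference matrix that may be much larger.

\begin{lemma}\label{lem:smallset}
Let $\sigma\in M_n^{++}$ and $w\ge1$. If $0\preceq b\preceq e^w\sigma$ and $\E b\preceq\sigma$, then
\[
 \Lambda_{2N^2}(Pb\|\sigma)\le Cm^2\ell\eta\,w\tr\E b.
\]
\end{lemma}

\begin{proof}
Put $S=\sigma^{-1/2}(\E b)\sigma^{-1/2}$, so that $0\preceq S\preceq I$, and let $l_j=2^j-1$. For $0\le j\le N-2$, let $\Pi_j$ be the spectral projection of $S$ for $(e^{-l_{j+1}},e^{-l_j}]$. Let $\Pi_{N-1}$ be the one for $[0,e^{-l_{N-1}}]$. Define
\[
 R_j=\sigma^{1/2}\Pi_j\sigma^{-1/2},\qquad b_j=R_jbR_j^*,\qquad \sigma_j=\sigma^{1/2}\Pi_j\sigma^{1/2}\preceq\sigma.
\]
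Since $\sum_jR_j=I$, we have $b\preceq N\sum_jb_j$. Moreover,
\[
 b_j\preceq e^w\sigma_j,\qquad
 \E b_j=\sigma^{1/2}\Pi_jS\sigma^{1/2}\preceq e^{-l_j}\sigma,\qquad
 \sum_j\E b_j=\E b.
\]
By~\eqref{eq:subadd}, it is enough to prove, for each $j$,
\begin{equation}\label{eq:sector}
 \Lambda_2(Pb_j\|\sigma)\le Cm\ell\eta\,w\tr\E b_j.
\end{equation}
For $j=N-1$ the left side vanishes, because $l_{N-1}\ge h$ and hence $Pb_j\preceq e^h\E b_j\preceq\sigma$.

Let $j\le N-2$, and write $l=l_j$ and $\bar b=\E b_j$. As $l_{j+1}=2l+1$, we have $\sigma_j\preceq e^{2l+1}\bar b$. Thus $g=(b_j+\bar b)/2$ has mean $\bar b$ and satisfies $\frac12\bar b\preceq g\preceq e^{w+2l+1}\bar b$. Proposition~\ref{prop:bounded} gives
\[
 D(Pg)\le Cm\ell\eta\,(w+l)\tr\bar b.
\]
Consider the nonincreasing function $\varphi(s)=\E\tr(Pb_j-2e^s\bar b)_+$. Since $Pg-e^s\bar b\succeq\frac12(Pb_j-2e^s\bar b)$, formula~\eqref{eq:frenkel} on the range of $\bar b$ shows that $\int_0^\infty\varphi\le2D(Pg)$. Finally, $Pb_j\preceq e^w\sigma$ and $\sigma\succeq e^l\bar b$, so
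\[
 \Lambda_2(Pb_j\|\sigma)=\int_0^w\E\tr(Pb_j-2e^s\sigma)_+\di s
 \le\int_l^{l+w}\varphi(s)\di s
 \le\frac{w}{w+l}\int_0^{l+w}\varphi(s)\di s.
\]
These three estimates prove~\eqref{eq:sector}.
\end{proof}

The second lemma splits $g$ according to the size of $g$ relative to its mean. The cutoffs are functions of the relative modular operator, and the masses of the pieces are read from the Nussbaum--Szko\l a distribution~\cite{NS09}.

\begin{lemma}\label{lem:levels}
Let $g:\Omega\to M_n^{++}$ and $\sigma=\E g$, and suppose that $g\preceq e^h\sigma$. Put $A=16N^2$. There are $b_0,\ldots,b_{N-1}:\Omega\to M_n^+$ such that
\begin{equation}\label{eq:levels}
 g\preceq N\sum_jb_j,\qquad b_0\preceq A\sigma,\qquad
 \E b_j\preceq A\sigma,\qquad b_j\preceq e^{2^{j+1}}A\sigma,
\end{equation}
and
\begin{equation}\label{eq:masses}
 \sum_{j\ge1}2^j\tr\E b_j\le2e\,D(g).
\end{equation}
\end{lemma}

\begin{proof}
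Take spectral decompositions $g(x)=\sum_p\lambda_p\Pi_p$ and $\sigma=\sum_q\kappa_q\Pi'_q$. Put $s_{pq}=\log(\lambda_p/\kappa_q)$. For a real function $\phi$ on $\mathbb R$, set
\[
 V_\phi(x)=\sum_{p,q}\phi(s_{pq})\lambda_p^{1/2}\,\Pi_p\Pi'_q.
\]
We first bound $V_\phi^*V_\phi$ in two ways. If $\phi\in H^1(\mathbb R)$, write $\phi(s)=\int e^{irs}\hat\phi(r)\di r$. The Cauchy--Schwarz inequality with weight $c^2+r^2$, where $c=\|\phi'\|_2/\|\phi\|_2$, and Plancherel's identity give the Carlson--Beurling inequality $\|\hat\phi\|_1^2\le\|\phi\|_2\|\phi'\|_2$. Since $V_\phi=\int\hat\phi(r)g^{1/2+ir}\sigma^{-ir}\di r$, we have
\[
 V_\phi^*V_\phi\preceq\|\hat\phi\|_1\int|\hat\phi(r)|\,\sigma^{ir}g\sigma^{-ir}\di r,
\]
and therefore
\begin{equation}\label{eq:meanbound}
 \E V_\phi^*V_\phi\preceq\|\phi\|_2\|\phi'\|_2\,\sigma.
\end{equation}
Suppose instead that $0\le\phi\le1$ is $1$-Lipschitz and vanishes on $[c,\infty)$. Then $\psi(s)=e^{s/2}\phi(s)$ satisfies $\|\psi\|_2\|\psi'\|_2\le\frac32e^c$, and $V_\phi=\bigl(\int\hat\psi(r)g^{ir}\sigma^{-ir}\di r\bigr)\sigma^{1/2}$. The matrices $g^{ir}\sigma^{-ir}$ are unitary, so
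\begin{equation}\label{eq:pointbound}
 V_\phi^*V_\phi\preceq2e^c\sigma.
\end{equation}

Let $\chi_j$ equal $1$ on $(-\infty,2^j]$, equal $0$ on $[2^{j+1},\infty)$, and be affine in between. Define a partition of unity by
\[
 \phi_0=\chi_0,\qquad \phi_j=\chi_j-\chi_{j-1}\quad(1\le j\le N-2),\qquad \phi_{N-1}=1-\chi_{N-2},
\]
and put $b_j=V_{\phi_j}^*V_{\phi_j}$. Since $\sum_jV_{\phi_j}=g^{1/2}$, we have $g\preceq N\sum_jb_j$. For $j\le N-2$, \eqref{eq:pointbound} gives $b_j\preceq2e^{2^{j+1}}\sigma$. In particular $b_0\preceq15\sigma$. For $1\le j\le N-2$,
\[
 \|\phi_j\|_2^2=2^{j-1},\qquad\|\phi_j'\|_2^2=3\cdot2^{-j},
\]
so~\eqref{eq:meanbound} gives $\E b_j\preceq2\sigma$. For the last piece, write $V_{\phi_{N-1}}=g^{1/2}-\sum_{j\le N-2}V_{\phi_j}$. Then $b_{N-1}\preceq N(g+\sum_{j\le N-2}b_j)$, which yields
\[
 \E b_{N-1}\preceq16N^2\sigma,\qquad b_{N-1}\preceq2N^2e^{2^{N-1}}\sigma.
\]
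This proves~\eqref{eq:levels}.

The matrices $\Pi_p\Pi'_q$ are orthogonal for the Hilbert--Schmidt inner product. With the nonnegative weights $w_{pq}=\lambda_p\tr(\Pi_p\Pi'_q)$, we thus have
\[
 \tr b_j=\sum_{p,q}w_{pq}\phi_j(s_{pq})^2,\qquad
 D(g)=\E\sum_{p,q}w_{pq}\bigl(s_{pq}-1+e^{-s_{pq}}\bigr).
\]
For $j\ge1$, $\phi_j$ is supported in $[2^{j-1},\infty)$. Hence
\[
 \sum_{j\ge1}2^j\phi_j(s)^2\le2s\mathbf 1_{\{s\ge1\}}\le2e(s-1+e^{-s}),
\]
and~\eqref{eq:masses} follows.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $g:\Omega\to M_n^{++}$ and $\sigma=\E g$, with $g\preceq e^h\sigma$. For $\gamma_*=32N^6$,
\[
 \Lambda_{\gamma_*}(Pg\|\sigma)\le Cm^3\ell\eta\,D(g).
\]
\end{proposition}

\begin{proof}
Take the functions $b_j$ of Lemma~\ref{lem:levels}. Since $\gamma_*=N^2\cdot2N^2A$, \eqref{eq:subadd} gives
\[
 \Lambda_{\gamma_*}(Pg\|\sigma)\le N\sum_j\Lambda_{2N^2}(Pb_j\|A\sigma).
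\]
The term $j=0$ vanishes. To each other term apply Lemma~\ref{lem:smallset}, with reference matrix $A\sigma$ and $w=2^{j+1}$. Then sum using~\eqref{eq:masses}.
\end{proof}

\subsection{The spectral gap and the proof of entropy decay}
For $A\in M_n^{++}$ and Hermitian $X$, the second derivative of $A\mapsto\tr A\log A$ in the direction $X$ is the squared BKM norm
\[
 \|X\|_A^2=\int_0^\infty\tr\bigl(X(A+sI)^{-1}X(A+sI)^{-1}\bigr)\di s.
\]
For $0<\theta<1$, let $\mathcal M^\theta_AZ=\theta AZ+(1-\theta)ZA$. This is a positive operator on $M_n$ for the Hilbert--Schmidt inner product, and it is linear in $A$. For arbitrary $X\in M_n$, put
\[
 Q^\theta_A(X)=\langle X,(\mathcal M^\theta_A)^{-1}X\rangle
 =\sup_{Z\in M_n}\bigl(2\operatorname{Re}\langle Z,X\rangle-\langle Z,\mathcal M^\theta_AZ\rangle\bigr).
\]
This expression is jointly convex in $(A,X)$. It is also decreasing and homogeneous of degree $-1$ in $A$. In an eigenbasis of $A$, the identity $\frac{\log a-\log b}{a-b}=\int_0^1\frac{\mathrm d\theta}{\theta a+(1-\theta)b}$ shows that
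\begin{equation}\label{eq:bkm}
 \|X\|_A^2=\int_0^1Q_A^\theta(X)\di\theta.
\end{equation}

The next lemma uses only~\eqref{eq:gap}. It says that the spectral gap contracts all of the entropy except the tail.

\begin{lemma}\label{lem:gap}
Let $g:\Omega\to M_n^{++}$ have bounded inverse, and let $\sigma=\E g$. For every $\gamma\ge1$,
\[
 D(Pg)\le13\ell\bigl(\Lambda_\gamma(g\|\sigma)+\eta\gamma D(g)\bigr).
\]
\end{lemma}

\begin{proof}
Put $X=g-\sigma$, $g_r=\sigma+rX$ and $\Psi(g)=\eta^{-1}D(g_\eta)$. Since $\E X=0$, Taylor's formula gives
\[
 D(g_s)=\int_0^s(s-r)\,\E\|X\|_{g_r}^2\di r\qquad(0\le s\le1).
\]
For $r\le\eta$ we have $g_r\preceq\sigma+\eta g$, so
\begin{equation}\label{eq:psilower}
 \Psi(g)\ge\frac\eta2\,\E\|X\|^2_{\sigma+\eta g}.
\end{equation}
The difference $D(g)-\Psi(g)$ is the integral of $\E\|X\|_{g_r}^2$ over $[0,1]$ with weight
\[
 (1-r)-(1-r/\eta)_+\le(1-r)\min(r/\eta,1).
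\]
Now use $g_r\succeq r(1-r)(\sigma+g)$ and $\int_0^1\min(1/\eta,1/r)\di r=\ell$. We obtain
\begin{equation}\label{eq:psiupper}
 D(g)\le\Psi(g)+\ell\,\E\|X\|_{\sigma+g}^2.
\end{equation}

We claim that
\begin{equation}\label{eq:parallel}
 \E\|PX\|_{\sigma+Pg}^2\le6\eta\,\E\|X\|_{\sigma+\eta g}^2.
\end{equation}
By~\eqref{eq:bkm}, it suffices to prove this for each $Q^\theta$. Drop $\theta$ from the notation and set
\[
 Z=\mathcal M_{\sigma+\eta g}^{-1}X,\qquad X_1=\mathcal M_\sigma Z,\qquad X_2=\eta\mathcal M_gZ.
\]
Then $X=X_1+X_2$ and $Q_{\sigma+\eta g}(X)=Q_\sigma(X_1)+\eta^{-1}Q_g(X_2)$. Because $\E X=0$,
\[
 PX=(PX_1-\E X_1)+PX_2-\E X_2.
\]
Hence
\begin{align*}
 \E Q_{\sigma+Pg}(PX)
 &\le3\bigl(\E Q_\sigma(PX_1-\E X_1)+\E Q_{Pg}(PX_2)+Q_\sigma(\E X_2)\bigr)\\
 &\le3\eta\,\E Q_\sigma(X_1)+6\,\E Q_g(X_2).
\end{align*}
For the first term we used~\eqref{eq:gap} in an orthonormal basis for the fixed Hilbert norm $Q_\sigma^{1/2}$. For the other two we used joint convexity. This proves~\eqref{eq:parallel}.

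Apply~\eqref{eq:psiupper} to $Pg$, and then use \eqref{eq:parallel}, \eqref{eq:psilower} and $\Psi(Pg)\le\Psi(g)$. The result is
\begin{equation}\label{eq:thirteen}
 D(Pg)\le13\ell\,\Psi(g).
\end{equation}

It remains to bound $\Psi(g)$. Write~\eqref{eq:frenkel} for the pair $(g_\eta,\sigma)$, with integration variable $r'$. In the first term substitute $r'=1+\eta(r-1)$. The second term vanishes for $r'\ge1/(1-\eta)$, and on the remaining interval we substitute $1/r'=1-\eta+\eta/r$. This gives
\[
 \Psi(g)=\int_1^\infty\frac{\eta\,\E\tr(g-r\sigma)_+}{1+\eta(r-1)}\di r
 +\int_1^\infty\frac{\eta\,\E\tr(\sigma-rg)_+}{(1-\eta)r+\eta}\,\frac{\mathrm dr}{r^2}.
\]
The first weight is at most $\eta\gamma/r$ for $r\le\gamma$, and at most $1/r$ for all $r\ge1$. The second weight is at most $\eta/r^2$. Comparing with~\eqref{eq:frenkel} for $(g,\sigma)$, we find $\Psi(g)\le\Lambda_\gamma(g\|\sigma)+\eta\gamma D(g)$. Insert this in~\eqref{eq:thirteen}.
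\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $g$ by $g+cI$ and letting $c\downarrow0$, we may assume that $g$ has bounded inverse. Let $k=\lceil2/\eps\rceil$. If $\alpha t<k+1$, then $e^{2\alpha t}\le e^{8/\eps}$, and~\eqref{eq:main} follows from $D(P_tg)\le D(g)$ and $m>e$. Otherwise write $t=1/\alpha+k\tau$ with $\tau\ge1/\alpha$, and let $\eta$ and $\ell$ correspond to $\tau$.

Put $\sigma=\E g$ and $g_0=P_{1/\alpha}g$, so that $g_0\preceq e^h\sigma$. For $j\ge1$, apply Proposition~\ref{prop:tail} with $j\tau$ in place of $\tau$. This replaces $\eta$ by $\eta^j$ and $\ell$ by at most $j\ell$, and so
\[
 \Lambda_{\gamma_*}(P_{j\tau}g_0\|\sigma)\le Cm^3j\ell\eta^jD(g).
\]
Let $u_j=D(P_{j\tau}g_0)$. Lemma~\ref{lem:gap}, applied to $P_{j\tau}g_0$ with $\gamma=\gamma_*\le Cm^6$, yields
\[
 u_{j+1}\le\frac B2\bigl(j\eta^jD(g)+\eta u_j\bigr),\qquad B=Cm^6\ell^2\ge2.
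\]
Since $u_1\le D(g)$ and $j\le B^{j-1}$, induction gives $u_j\le(B\eta)^{j-1}D(g)$.

Now $\ell\le(4/\eps)\eta^{-\eps/4}$, so $B\eta\le Cm^6\eps^{-2}\eta^{1-\eps/2}$. Also $k-1\le2/\eps$ and $(1-\eps/2)(k-1)\ge(1-\eps)k$. As $\eta^k=e^{-2(\alpha t-1)}$, we conclude that
\[
 D(P_tg)=u_k\le\bigl(Cm^6\eps^{-2}\bigr)^{2/\eps}e^2\,e^{-2(1-\eps)\alpha t}D(g).
\]
This is~\eqref{eq:main}. Taking $\eps=1/2$ gives~\eqref{eq:half}.
\end{proof}

\section{Applications to curvature and matrix concentration}\label{sec:applications}
We first pass from entropy decay to the differential inequality, by an argument of Brannan, Gao and Junge~\cite{BGJ22}. If $\I(P_tg)\le\I(g)$ for all $t\ge0$, then~\eqref{eq:half} gives
\begin{equation}\label{eq:monotone}
 D(g)\le2\bigl(D(g)-D(P_Tg)\bigr)=2\int_0^T\I(P_tg)\di t\le2T\,\I(g).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
For scalar functions on a manifold, the chain rule makes $2\alpha D\le\I$ equivalent to~\eqref{eq:lsi}. Hence $\alpha_c\le\alpha$.

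When $\Ric\ge0$, the Fisher information of a smooth $M_n^{++}$-valued function is nonincreasing along the heat flow; see \cite[Section~4.1]{BGJ22} and~\cite{LJL25}. By~\eqref{eq:monotone}, $\alpha_c\ge1/(4T)$, and it remains to estimate $h$. Let $R$ be the diameter. The Li--Yau inequality~\cite{LY86} states that, for $v\ge0$, $t>0$ and all points $x,y$,
\[
 P_tv(x)\le2^{d/2}e^{R^2/(4t)}P_{2t}v(y).
\]
Take $t=1/\alpha$ and average over $y$ to get $h\le\frac d2\log2+\alpha R^2/4$. The constant $\alpha$ is at most the spectral gap, which is at most $2d(d+4)/R^2$ by Cheng's theorem~\cite{Cheng75}. Thus $h\le3d^2$, and $\log m\le C\log\log(d+16)$.
\end{proof}

For concentration, no curvature is needed. Let $P_t$ be either a finite irreducible reversible chain with rates $q(x,y)$, or the heat semigroup of a closed connected manifold. For a Hermitian-valued function $F$, smooth in the second case, put respectively
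\[
 \Gamma(F)(x)=\frac12\sum_yq(x,y)\bigl(F(y)-F(x)\bigr)^2,\qquad
 \Gamma(F)=\sum_j(\partial_jF)^2,
\]
where $\partial_j$ are derivatives along an orthonormal frame. A Poincar\'e inequality gives exponential tails for such functions~\cite{GKS21,HT21b}, and positive curvature gives Gaussian tails~\cite{HT21}. The Laplace bound below is derived from a complete modified logarithmic Sobolev inequality in \cite[Theorem~7]{GZ26} and \cite[Theorem~11.1]{Ercan26}. We follow the transport argument of the latter, for which~\eqref{eq:half} suffices.

\begin{theorem}[Matrix concentration]\label{thm:concentration}
Assume~\eqref{eq:lsi}, and let $T=C\alpha^{-1}\log m$ be as in~\eqref{eq:half}. Let $F$ take values in the Hermitian $n\times n$ matrices, and suppose that $\Gamma(F)\preceq V$ for a constant matrix $V$. For every Hermitian $B$ and real $\theta$,
\begin{equation}\label{eq:laplace}
 \E\tr e^{B+\theta(F-\E F)}\le\tr e^{B+3T\theta^2V}.
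\end{equation}
If $V\ne0$, then for $r>0$,
\begin{equation}\label{eq:tails}
 \mu\{\|F-\E F\|_\infty\ge r\}\le2n\exp\Bigl(-\frac{r^2}{12T\|V\|_\infty}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\E F=0$. For positive definite $g$, we have
\begin{equation}\label{eq:cs}
 \bigl|\E\tr(FLg)\bigr|^2\le\I(g)\,\E\tr\bigl(g\Gamma(F)\bigr).
\end{equation}
To see this for a chain, define $\mathcal J_{xy}Z=\int_0^1g(y)^sZg(x)^{1-s}\di s$. This positive operator maps $\log g(y)-\log g(x)$ to $g(y)-g(x)$. Write $\E\tr(FLg)$ as a sum over edges, and apply the Cauchy--Schwarz inequality for the forms $\langle Z,\mathcal J_{xy}Z\rangle$. One factor is $\I(g)$. In the other, the inequality between the logarithmic and arithmetic means gives
\[
 \langle Z,\mathcal J_{xy}Z\rangle\le\frac12\tr\bigl((g(x)+g(y))Z^2\bigr),\qquad Z=F(y)-F(x),
\]
and reversibility yields~\eqref{eq:cs}. On a manifold, use $\mathcal J_{xx}$ in the same way, since it maps $\partial_j\log g$ to $\partial_jg$.

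Put $\sigma=\E g$. Integrate~\eqref{eq:cs} along the flow, whose mean remains $\sigma$. On each interval $[jT,(j+1)T]$, the integral of $\I(P_tg)$ is at most $D(P_{jT}g)\le2^{-j}D(g)$. Therefore
\[
 |\E\tr(gF)|\le\sqrt{\tr(\sigma V)}\int_0^\infty\sqrt{\I(P_tg)}\di t
 \le\sqrt{\tr(\sigma V)}\sum_{j\ge0}\sqrt{2^{-j}TD(g)}
 \le\sqrt{12TD(g)\tr(\sigma V)}.
\]
It follows that $\theta\,\E\tr(gF)-D(g)\le3T\theta^2\tr(\sigma V)$.

Choose $g=Z^{-1}e^{B+\theta F}$, where $Z=\E\tr e^{B+\theta F}$. Then $\tr\sigma=1$, and
\begin{align*}
 \log Z&=\theta\,\E\tr(gF)-D(g)+\tr\bigl(\sigma(B-\log\sigma)\bigr)\\
 &\le\tr\bigl(\sigma(B+3T\theta^2V-\log\sigma)\bigr)\le\log\tr e^{B+3T\theta^2V}
\end{align*}
by the Gibbs variational principle. This proves~\eqref{eq:laplace}. Markov's inequality with $B=0$ and $\theta=\pm r/(6T\|V\|_\infty)$ gives~\eqref{eq:tails}.
\end{proof}

\begin{example}[Random walks on groups and quantum Markov semigroups]
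Let $G$ be a finite group with uniform measure. Let $q(s)=q(s^{-1})\ge0$ be rates whose support generates $G$, and let $\alpha$ be the scalar constant of
\[
 Lv(x)=\sum_sq(s)\bigl(v(x)-v(xs)\bigr).
\]
Here $m\le\log(16+\log|G|)$. For a unitary representation $\pi$ of $G$, consider the Lindblad generator and the conditional expectation
\[
 \mathcal L\rho=\sum_sq(s)\bigl(\rho-\pi(s)\rho\pi(s)^*\bigr),\qquad
 E\rho=\frac1{|G|}\sum_x\pi(x)\rho\pi(x)^*.
\]
Following the transference principle of~\cite{GJL20}, put $g(x)=\pi(x)\rho\pi(x)^*$. Then $D(P_tg)$ is the relative entropy $D(e^{-t\mathcal L}\rho\|E\rho)$. Theorem~\ref{thm:main} with $\eps=1/2$ gives
\[
 D(e^{-t\mathcal L}\rho\|E\rho)\le m^Ce^{-\alpha t}D(\rho\|E\rho).
\]
Replacing $\pi$ by $\pi\otimes I_n$ shows that the same bound holds in the presence of any finite-dimensional quantum memory.

If $q$ is invariant under conjugation, then $P_t$ is an average of left translations. The functional
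\[
 \I(g)=\sum_sq(s)\,\E_x\tr\bigl(g(x)(\log g(x)-\log g(xs))\bigr)
\]
is convex and invariant under left translations, so it decreases along the flow. By~\eqref{eq:monotone}, both $L$ and $\mathcal L$ then have complete modified logarithmic Sobolev constant at least
\[
 \frac{\alpha}{C\log\log(16+\log|G|)}.
\]
\end{example}

\end{document}
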